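\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bM}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
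\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Fd}{\ensuremath{(\mathrm F_d)}}
\newcommand{\Fi}{\ensuremath{(\mathrm F_d^\infty)}}
\begin{document}

\title[Complete moduli spaces of complexes]
{Good quotients by non-reductive groups\\ and complete moduli spaces of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The quotient problem for spaces of complexes}

Let $X$ be a projective variety over $\C$. For $0\le i\le p$, let
$\cE_{i1},\dots,\cE_{in_i}$ be simple coherent sheaves on $X$ with
$\Hom(\cE_{ij},\cE_{ij'})=0$ for $j>j'$. By a \emph{complex} we mean a complex of
sheaves
$$x:\quad x_0\lra x_1\lra\cdots\lra x_p,\qquad x_i=\bigoplus_j\cE_{ij}\ot M_{ij},$$
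where the $M_{ij}$ are finite-dimensional vector spaces. Its \emph{type} is
$d=(\dim M_{ij})$, and we put $|x|=\sum\dim M_{ij}$. Types are ordered componentwise.
The complexes of type $d$ form an affine variety $Q_d$, possibly reducible, with an
action of $G=\prod\Aut(x_i)$. This group is the semidirect product of its unipotent
radical $H$ and of $G_{red}=\prod GL(M_{ij})$.

A \emph{polarization} is a family $\theta=(\theta_{ij})$ of rational numbers. We put
$\theta(x)=\sum\theta_{ij}\dim M_{ij}$. The word \emph{subcomplex} is reserved for
subcomplexes whose terms are direct summands.

\begin{definition}
A complex $x$ is \emph{semistable} if $\theta(x)=0$ and $\theta(y)\le0$ for every
subcomplex $y$. It is \emph{stable} if moreover $x\neq0$ and $\theta(y)<0$ for
$y\ne0,x$.
\end{definition}

The group $H$ carries every direct summand to one of the form
$\bigoplus\cE_{ij}\ot M'_{ij}$, so this is the $G$-(semi)stability of Dr\'ezet
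\cite{D}. The corresponding subsets $Q_d^s\subset Q_d^{ss}$ of $Q_d$ are
constructible, but they need not be open. The problem is to find the polarizations for
which $Q_d^{ss}$ is open and has a quotient by $G$, complete or even projective.

\subsection{Known results}

When all $n_i$ equal $1$, the group is reductive and King \cite{K} obtains a projective
good quotient for every polarization. For morphisms ($p=1$), Dr\'ezet and Trautmann
\cite{DT} give sufficient conditions on $\theta$, and ask for all the polarizations for
which a good quotient exists \cite[\S1.7]{DT}. The main result of \cite{D}, Th\'eor\`eme
4.4, concerns complexes
\begin{equation}\label{eq:121}
\cE\ot\C^l\lra(\cF_1\ot\C^{m_1})\oplus(\cF_2\ot\C^{m_2})\lra\cG\ot\C^k .
\end{equation}
It assumes that two evaluation maps are surjective, that six $\Ext^1$ groups vanish,
and that $\theta$ satisfies two sets of inequalities. It produces a projective
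\emph{quasi-good} quotient, which means that the quotient map is not asserted to be
affine. Both papers reduce the problem to the action of a larger reductive group.

There is now also a general theory for groups with graded unipotent radical
\cite{BDHK}, with affine, relative and intrinsic versions \cite{HHJ1,HHJ2,CM}. It is
built on the locus attracted to the lowest weight of a grading one-parameter subgroup,
and imposes conditions on unipotent stabilizers. The polarizations considered here need
not be adapted to a grading.

\subsection{Faithful morphisms}

The difficulty is that the image of a morphism of complexes need not be a subcomplex.
We therefore test semistability on a larger class of maps. An \emph{embedding} is an
isomorphism onto a subcomplex.

\begin{definition}
A morphism $y\to x$ is \emph{faithful} if it vanishes on no nonzero subcomplex of $y$.
The polarization satisfies \Fi{} if $\theta(y)<0$ for every faithful morphism $y\to x$,
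with $x\in Q_d^{ss}$, which is not an embedding. It satisfies \Fd{} if this holds
whenever $y$ has type $\le d$.
\end{definition}

Each of these conditions follows from finitely many linear inequalities on $\theta$
(Proposition \ref{prop:num}).

\subsection{Moduli spaces of complexes}

In \S\ref{sec:moduli} we prove the following results. The length of the complexes and
the number of summands are arbitrary, and there is no further hypothesis on the sheaves.
\begin{itemize}
\item[--] Under \Fd, the set $Q_d^{ss}$ is open and has a \emph{good} quotient, which
is a \emph{complete} algebraic space (Theorem \ref{thm:complete}).
\item[--] Under \Fi, this quotient is a \emph{projective} variety, on which $\theta$
defines an ample line bundle (Theorem \ref{thm:proj}).
\item[--] For all types taken together there is an exact criterion, valid for every
$\theta$. Complete good moduli spaces compatible with direct sums exist in all types if
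and only if semistability is preserved by extensions and stable complexes satisfy
Schur's lemma (Theorem \ref{thm:exact}).
\end{itemize}

No auxiliary reductive action is used. We apply the existence theorem of Alper,
Halpern-Leistner and Heinloth \cite{AHH}, as is done for quivers in \cite{B+}, and
verify its hypotheses by elementary modifications in the manner of Langton \cite{L}.
Ampleness comes from an integral transform along a curve. This idea is due to Bayer and
Macr\`i \cite{BM}, and Nuer, Tajakka and Tirabassi \cite{NTT} combine it with the
Nakai--Moishezon criterion for Bridgeland moduli spaces. Those arguments take place in
an abelian category, which is not available here.

\subsection{Complexes with three terms}

In \S\ref{sec:three} the conditions are made explicit. Let
$(\lambda,\mu_1,\mu_2,\nu)$ be a polarization for \eqref{eq:121}, with
$\lambda\ge0\ge\nu$. There is a projective good quotient as soon as
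$$r\mu_2-q\mu_1>\lambda\dim\Hom(\cE,\ker\phi)+|\nu|\dim\Hom(\coker\phi,\cG)$$
for all matrices $\phi:\cF_1^q\to\cF_2^r$, $1\le r\le m_2$, whose rows and whose
columns are linearly independent over $\C$. For a complete quotient only the matrices
with $q\le m_1$ are needed (Theorem \ref{thm:three}). This contains
\cite[Th\'eor\`eme 4.4]{D}, read with the hypotheses that its proof uses (see
\S\ref{sub:compare}). The $\Ext^1$ conditions and the second set of inequalities can be
dropped, and the quotient is good.

The range of complete quotients can be much larger than that of \cite{D}. For the
complexes
$$\cO(-2)\lra\cO(-1)^2\oplus\cO\lra\cO(1)^k$$
on $\PP^n$, with $n+1\ge2k\ge4$ and $\lambda,\mu_1,\mu_2>0$, we show that \Fd{} is
necessary as well as sufficient for a quotient to exist. It holds on $\lceil k/2\rceil$
consecutive intervals for $\mu_2/|\nu|$, with different semistable sets. Only the last
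of these meets the range of \cite[Th\'eor\`eme 4.4]{D}.

\subsection{Limits of the results}

One might hope for a projective quotient for every polarization, or at least whenever
there is a complete one. Both statements are false. In \S\ref{sub:ex1} the semistable
set can fail to be open. In \S\ref{sub:ex3} condition \Fd{} holds and the quotient is
geometric, but it is not a scheme. So algebraic spaces cannot be avoided in Theorem
\ref{thm:complete}.

For one fixed type, \Fd{} is in general only shown to be sufficient. We also do not know
whether the spaces of Theorem \ref{thm:exact} are always projective.

\section{Complexes and algebraic quotients}

In proofs we may multiply $\theta$ by a positive integer, and until
\S\ref{sec:three} we assume that it is integral.

\subsection{Block matrices}

Let $R$ be a field or a discrete valuation ring containing $\C$. We define
\emph{$R$-complexes} by taking for the $M_{ij}$ free $R$-modules of finite rank. A map
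between terms is a matrix with blocks in the spaces
$\Hom(\cE,\cE')\ot\Hom_R(M,M')$. A map $u:x_i\to y_i$ has a \emph{diagonal part},
consisting of linear maps $M_{ij}(x)\to M_{ij}(y)$. Taking diagonal parts respects
composition, and the maps with zero diagonal part form a nilpotent ideal. Hence $u$ is
invertible if and only if its diagonal part is.

\begin{lemma}\label{lem:gauss}
In suitable decompositions of $x_i$ and $y_i$ one has $u=\id\oplus\phi$, where the
diagonal part of $\phi$ vanishes modulo the maximal ideal of $R$. If $R$ is a field,
$u$ is isomorphic to a map $\id\oplus0$ if and only if $\phi=0$.
\end{lemma}

\begin{proof}
Choose bases in which the diagonal part is $\id\oplus0$ modulo the maximal ideal. The
first corner of $u$ is then invertible, and row and column operations give the required
form. If $u$ is isomorphic to $\id\oplus0$, then $uvu=u$ for some $v$, so
$\phi v'\phi=\phi$ for some $v'$. As $\phi v'$ is nilpotent, $\phi=0$.
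\end{proof}

Thus a morphism of complexes is an embedding if and only if its diagonal part is split
injective, and the quotient is then a complex. If the diagonal part is surjective, the
kernel is a subcomplex. Over a field this remains true for infinite-dimensional
$M_{ij}$. All extensions of complexes are understood to be termwise split.

A morphism is \emph{strict} if it is the projection onto a quotient followed by an
embedding, that is, if it has the form $\id\oplus0$ in each degree. By Lemma
\ref{lem:gauss}, strictness can be tested after a field extension.

Over a field, (semi)stability is tested over the algebraic closure. If $x$ is
semistable and $x'\subset x$ has $\theta(x')=0$, then $x'$ and $x/x'$ are semistable.
The image of a strict morphism between semistable complexes is a quotient of one and a
subcomplex of the other, so the image and the kernel have $\theta=0$.

\subsection{Faithful morphisms}

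Let $u:y\to x$ be a morphism over a field, and let $z$ be a maximal subcomplex of $y$
on which $u$ vanishes. Then $y/z\to x$ is faithful.

For each type of $y$, the counterexamples to \Fd{} or \Fi{} form a constructible set
defined over $\C$. So these conditions persist over every algebraically closed
extension of $\C$. They imply $\theta(y)\le0$ for all the faithful morphisms concerned,
embeddings included.

\begin{lemma}\label{lem:bound}
There is a constant $B=B(d)\geq 1$ such that $|y|\le B$ for every faithful morphism
$u:y\to x$ with $x$ of type $\le d$.
\end{lemma}

\begin{proof}
The morphism $u$ and the differential of $y$ define a linear map
$M_{ij}(y)\to\Hom(\cE_{ij},x_i\oplus y_{i+1})$. A nonzero vector in its kernel would
give a subcomplex $\cE_{ij}$ killed by $u$. So the map is injective, and we conclude by
descending induction on $i$.
\end{proof}

A morphism $y\to z$ is \emph{minimal} if it is faithful and factors through no proper
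subcomplex of $z$.

\begin{proposition}\label{prop:num}
Suppose that $\theta(y)<\theta(z)$ for every minimal morphism $y\to z$ which is not an
isomorphism and for which $z$ has type $\le d$ (resp.\ $y$ and $z$ have types $\le d$).
Then \Fi{} (resp.\ \Fd) holds.
\end{proposition}

\begin{proof}
Let $y\to x$ be faithful and not an embedding, with $x\in Q_d^{ss}$. Take a minimal
subcomplex $z\subset x$ through which it factors. Then $\theta(y)<\theta(z)\le0$.
\end{proof}

By Lemma \ref{lem:bound} these inequalities are finite in number. They are analogous to
the axiom that Andr\'e \cite{An} imposes on slope functions, for morphisms that are
both monic and epic.

\begin{remark}
Only the spaces $\Hom(\cE_{ij},\cE_{i'j'})$ and their compositions enter the proofs. We
may therefore reverse all arrows and change the sign of $\theta$, and each criterion
below has a dual version.
\end{remark}

\subsection{Good quotients}\label{sub:good}

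Let $U\subset Q_d$ be open and invariant. Extending the terminology of \cite{D}, a
surjective invariant morphism $\pi:U\to\bM$ to a separated algebraic space is a
\emph{quasi-good quotient} if $\cO_\bM=(\pi_*\cO_U)^G$ and disjoint closed invariant
subsets have disjoint closed images. It is a \emph{good quotient} if it is also affine.

Suppose that $\bM$ is a separated good moduli space of the stack $[U/G]$, in the sense
of Alper \cite{Al}. Then $\pi$ is a good quotient. Indeed, $U\to[U/G]$ is affine, so
$\pi_*$ is exact on quasi-coherent sheaves and $\pi$ is affine. The other properties
are in \cite[Theorem 4.16]{Al}. A line bundle on $[U/G]$ on which all stabilizers act
trivially descends to $\bM$ \cite[Theorem 10.3]{Al}.

Let $R$ be a discrete valuation ring over $\C$ with uniformizer $t$, and put
$$\Theta_R=[\Spec R[s]/\Gm],\qquad
\mathrm{ST}_R=[\Spec(R[s,s']/(ss'-t))/\Gm],$$
where $s,s'$ have weights $1,-1$. A stack with affine diagonal is
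\emph{$\Theta$-reductive} (resp.\ \emph{S-complete}) if, for all $R$, every morphism to
it from the complement of the closed point of $\Theta_R$ (resp.\ $\mathrm{ST}_R$)
extends over that point.

\begin{theorem}[{\cite[Theorem A]{AHH}}]\label{thm:AHH}
An algebraic stack of finite type over $\C$ with affine diagonal has a separated good
moduli space if and only if it is $\Theta$-reductive and S-complete. This space is
proper if and only if the stack satisfies the existence part of the valuative criterion
of properness, extensions of valuation rings being allowed.
\end{theorem}

Our $G$-torsors are Zariski locally trivial. A morphism from the punctured $\Theta_R$
to $[Q_d/G]$ is, by the Rees construction, an $R$-complex with a finite
$\mathbb Z$-indexed filtration of its generic fibre by subcomplexes. The locus $s=0$
carries the associated graded complex, and extending the morphism means extending the
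filtration over $R$. A morphism from the punctured $\mathrm{ST}_R$ is a pair of
$R$-complexes with an isomorphism between their generic fibres.

\section{Elementary modifications}

In this section $R$ is a discrete valuation ring containing $\C$, with uniformizer $t$,
fraction field $K$ and residue field $\Bbbk$. A bar denotes reduction modulo $t$.

\subsection{Definition}\label{sub:modif}

A \emph{model} of a $K$-complex $x$ is an $R$-complex $L$ with an isomorphism
$L_K\simeq x$. Models exist, since the differentials become integral when the terms are
rescaled by suitable powers of $t$. We write $L'\subset L$, and call $L'$ a
\emph{submodel}, if the identity of $x$ comes from a morphism $L'\to L$. We then put
$$\theta(L/L')=\sum\theta_{ij}\ \mathrm{length}\bigl(M_{ij}(L)/M_{ij}(L')\bigr).$$

Let $z$ be a subcomplex of $\bar L$. Write $L=L_1\oplus L_2$ termwise, with
$\bar L_1=z$. The component $L_1\to L_2$ of the differential is divisible by $t$, so
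$$L^+=t^{-1}L_1\oplus L_2$$
is a model, the \emph{modification of $L$ along $z$}. We have
$tL^+\subset L\subset L^+$ and
\begin{equation}\label{eq:modif}
\theta(L^+/L)=\theta(z),\qquad\theta(L/tL^+)=\theta(\bar L/z),\qquad
0\to\bar L/z\to\overline{L^+}\to z\to0 .
\end{equation}
If $u:L\to N$ is a morphism of $R$-complexes and $\bar u$ kills $z$, then $u$ extends
to $L^+$. If $u_K$ is an embedding, this can be repeated only finitely often with
$z\neq0$, because we obtain a strictly increasing chain of submodules of
$\bigoplus M_{ij}(N)$.

\subsection{Four properties}

Fix a type $d$ with $\theta(d)=0$. We consider the following properties. The first two
are required over all fields containing $\C$, and it suffices to check them over
algebraically closed ones. In the last two, $R$ is arbitrary with $\Bbbk$ algebraically
closed, and $L$ is any $R$-complex of type $d$ with $\bar L$ semistable.
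\begin{itemize}
\item[(P1)] If $x$ is semistable of type $d$ and $x'\subset x$ has $\theta(x')=0$,
every extension $0\to x/x'\to z\to x'\to0$ is semistable.
\item[(P2)] Every morphism between semistable complexes of type $d$ is strict.
\item[(P3)] $\theta(L/L')\ge0$ for every submodel $L'\subset L$.
\item[(P4)] Every subcomplex $y\subset L_K$ with $\theta(y)\ge0$ is the generic fibre
of a subcomplex of $L$.
\end{itemize}

Applying (P1) repeatedly to split extensions gives:
\begin{itemize}
\item[(P1$'$)] If a semistable complex of type $d$ is filtered by subcomplexes with
$\theta=0$, the associated graded complex is semistable.
\end{itemize}
Property (P4) implies the same statement for arbitrary $\Bbbk$. Indeed, the termwise
direct summands of a given type are parametrized by a homogeneous space of $G$. A
$K$-point of this variety extends over $R$ if it extends over a valuation ring
dominating $R$, such as $\bar\Bbbk[[t]]$. Invariance under the differential can be
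checked over $K$.

\subsection{Semistable reduction}

\begin{lemma}\label{lem:reduction}
Assume \textup{(P3)}, and let $\Bbbk$ be algebraically closed. Every semistable
$K$-complex $x$ of type $d$ has a model with semistable reduction.
\end{lemma}

\begin{proof}
Choose a model $L$, so that $x\in Q_d(R)$. Let
$\chi(g)=\prod\det(g_{ij})^{\theta_{ij}}$, where $(g_{ij})$ is the diagonal part of
$g\in G$. The submodels $L'\subset L$ are given by the $g\in G(K)$ such that $g$ and
$g^{-1}x$ have entries in $R$, and $\theta(L/L')$ is the valuation of $\chi(g)$.

Let $S\subset K[G]$ be the $K$-algebra generated by the entries of $g$ and of
$g^{-1}x$, viewed as functions of $g$. Its fraction field is $K(G)$. We claim that
$\chi$ is integral over $S$. Otherwise there is a discrete valuation ring
$R_1\supset S$ in which $\chi$ has negative valuation. We enlarge $R_1$ so that its
residue field is algebraically closed. As $K\subset R_1$, the $R_1$-complex $x\ot_KR_1$
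has semistable reduction. The generic point of $G$ defines a submodel of it which
contradicts (P3).

The coefficients of an integral equation for $\chi$ are polynomials over $K$ in the
generators of $S$. Their valuations are thus bounded below on the set of those $g$ that
define submodels of $L$. Hence so is the integer $\theta(L/L')$. Choose $L'$ for which
it is minimal. If $\bar L'$ had a quotient with $\theta<0$, then \eqref{eq:modif} would
give a submodel with a smaller value. So $\bar L'$ is semistable.
\end{proof}

\subsection{Existence of the quotient}

\begin{proposition}\label{prop:exist}
Assume \textup{(P1)--(P4)}. Then $Q_d^{ss}$ and $Q_d^s$ are open, and $[Q_d^{ss}/G]$
has a proper good moduli space $\bM$. The orbit of a stable complex is a fibre of
$\pi:Q_d^{ss}\to\bM$, and its stabilizer is $\C^*$. In particular $Q_d^s$ has a
geometric quotient, open in $\bM$.
\end{proposition}

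\begin{proof}
\emph{Openness.} By (P4), applied after a finite extension of $K$ if necessary, a
subcomplex contradicting the (semi)stability of $L_K$ specializes to one of $\bar L$.
So the constructible sets $Q_d^{ss}$ and $Q_d^s$ are stable under generization.

\emph{$\Theta$-reductivity.} Let $\bar L$ be semistable, and consider a filtration of
$L_K$ whose associated graded complex is semistable. Its steps have $\theta=0$, so they
extend to subcomplexes of $L$ by (P4). These are nested because their generic fibres
are. The associated graded complex of $\bar L$ is semistable by (P1$'$).

\emph{S-completeness.} Let $L,L'$ have semistable reductions, and let $g:L_K\to L'_K$
be an isomorphism. We claim that there are termwise decompositions
\begin{equation}\label{eq:cartan}
L=\bigoplus_qL_q,\qquad L'=\bigoplus_qL'_q,\qquad g=\bigoplus_qt^q\iota_q,
\end{equation}
with isomorphisms $\iota_q:L_q\to L'_q$. To prove this we may multiply $g$ by a power
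of $t$ and assume that it is integral. Suppose inductively that
$$L=\bigoplus_{r<q}L_r\oplus N,\qquad L'=\bigoplus_{r<q}L'_r\oplus N',\qquad
g=\bigoplus_{r<q}t^r\iota_r\oplus t^qw,$$
where $w$ is integral and $L^{(q)}=\bigoplus_{r<q}t^{-r}L_r\oplus t^{-q}N$ is a model
with semistable reduction. This holds for $q=0$. By Lemma \ref{lem:gauss} we can write
$N=L_q\oplus N_1$ and $w=\iota_q\oplus w_1$, with the diagonal part of $w_1$ divisible
by $t$. The reduction of $g:L^{(q)}\to L'$ is strict by (P2), so $\bar w_1=0$. Its
kernel, the reduction of $t^{-q}N_1$, has $\theta=0$. The modification along this
kernel is $L^{(q+1)}$, whose reduction is semistable by \eqref{eq:modif} and (P1).
Eventually $N=0$, since the diagonal part of $g$ has nonzero determinant. This proves
\eqref{eq:cartan}.

Identify $L_q$ with $L'_q$, and let $\psi(s)\in G$ act on $L_q$ by $s^q$. Then $L,L'$
are points $x,x'\in Q_d(R)$ with $x'=\psi(t)x$. The formula
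$$\psi(s)\,x=\psi(s')^{-1}x'$$
defines an equivariant map to $Q_d$ from the complement of the origin in
$\Spec R[s,s']/(ss'-t)$. This surface is normal and $Q_d$ is affine, so the map
extends. Its value at the origin is
$$z=\lim_{s\to0}\psi(s)\bar x=\lim_{s'\to0}\psi(s')^{-1}\bar x'.$$
Since these limits exist, $\bigoplus_{q\ge r}\bar L_q$ is a subcomplex of $\bar L$ and
$\bigoplus_{q<r}\bar L'_q$ is a subcomplex of $\bar L'$. The two values of $\theta$ are
nonpositive with sum zero, so they vanish. By (P1$'$), $z$ is semistable.

Theorem \ref{thm:AHH} now gives $\bM$, and it is proper by Lemma \ref{lem:reduction}.

\emph{Stable complexes.} Let $z\in Q_d^{ss}$ lie in the closure of the orbit of
$x\in Q_d^{ss}$. By semicontinuity there is a nonzero morphism $x\to z$. It is strict,
hence an isomorphism if $x$ or $z$ is stable. So a stable orbit is closed in $Q_d^{ss}$
and meets no other orbit closure. It is therefore a fibre of $\pi$. Likewise the
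endomorphisms of a stable complex form a division algebra, which must be $\C$.
\end{proof}

\section{Moduli spaces of complexes}\label{sec:moduli}

\subsection{Construction of complete moduli spaces}

\begin{theorem}\label{thm:complete}
Assume $\theta(d)=0$ and \Fd. Then $Q_d^{ss}$ is open and has a good quotient
$\bM=Q_d^{ss}/\!/G$, which is a proper algebraic space and a good moduli space of
$[Q_d^{ss}/G]$. The set $Q_d^s$ is open and has a geometric quotient, open in $\bM$.
\end{theorem}

\begin{proof}
We verify (P1)--(P4) and apply Proposition \ref{prop:exist}.

(P1) Let $y$ be a subcomplex of the extension $z$. Let $y'$ be a maximal subcomplex of
$y$ killed by the composite $y\to z\to x'\to x$. Then $\theta(y/y')\le0$ by \Fd. Also
$y'$ is a subcomplex of the semistable complex $x/x'$, so $\theta(y')\le0$. Hence
$\theta(y)\le0$.

(P2) Let $u:y\to x$ be a morphism of semistable complexes of type $d$, and $z$ a
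maximal subcomplex killed by $u$. As $\theta(y/z)\ge0$, the faithful morphism
$y/z\to x$ is an embedding.

(P3) Let $u:L'\to L$ be the inclusion of a submodel, and $z$ a maximal subcomplex
killed by $\bar u$. If $z=0$, then $\bar u$ is faithful and $\theta(\bar L')=0$. So
$\bar u$ is an embedding and $L'=L$. Otherwise \Fd{} gives
$\theta(z)=-\theta(\bar L'/z)\ge0$. The modification $L''$ of $L'$ along $z$ is a
larger submodel of $L$, and
$$\theta(L/L')=\theta(L/L'')+\theta(z)\ge\theta(L/L'').$$
We conclude by induction on the total length of the $M_{ij}(L)/M_{ij}(L')$.

(P4) Choose a model $Y$ of $y$ such that the inclusion extends to $u:Y\to L$. After
finitely many modifications, $\bar u$ is faithful (\S\ref{sub:modif}). As
$\theta(\bar Y)\ge0$, it is an embedding. So $u$ is an embedding too.
\end{proof}

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{thm:exact}
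For any polarization $\theta$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] Every extension of semistable complexes is semistable, and every nonzero
morphism between stable complexes is an isomorphism.
\item[(ii)] Every direct sum of semistable complexes is semistable, and for every $d$
the set $Q_d^{ss}$ is open and $[Q_d^{ss}/G]$ has a separated good moduli space.
\end{itemize}
When they hold, all these moduli spaces are proper.
\end{theorem}

\begin{proof}
Assume (i). By constructibility it persists over algebraically closed extensions of
$\C$. We verify (P1)--(P4) in every type; Proposition \ref{prop:exist} then gives (ii)
and properness. Property (P1) is clear.

(P2) We show by induction on $|x|$ that every morphism $u:x\to y$ of semistable
complexes, of any types, is strict. Take a stable subcomplex $z\subset x$. If $u$ kills
$z$, pass to $x/z$. Otherwise filter $y$ by subcomplexes $y^r$ with stable quotients,
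and take the first $y^r$ through which $u|_z$ factors. Then $z\to y^r/y^{r-1}$ is an
isomorphism, so $u|_z$ is an embedding. In each degree $u$ is thus the direct sum of an
isomorphism and the map $x/z\to y/u(z)$, which is strict by induction.

(P3) After completion, $R=\Bbbk[[t]]$. Choose $q$ with $t^qL\subset L'\subset L$. View
these as $\Bbbk$-complexes with infinite-dimensional $M_{ij}$. The two inclusions have
injective diagonal parts, so they are embeddings. Thus $L/L'$ is a quotient complex of
$L/t^qL$. The latter is an iterated extension of copies of $\bar L$, hence semistable.
So $\theta(L/L')\ge0$.

(P4) Choose a termwise complement of $y$ in $L_K$, and a submodel $Y\oplus Z\subset L$
compatible with this decomposition. For $q\ge0$, $Y\oplus t^qZ$ is again a submodel,
and
$$0\le\theta\bigl(L/(Y\oplus t^qZ)\bigr)=\theta\bigl(L/(Y\oplus Z)\bigr)-q\,\theta(y).$$
So $\theta(y)\le0$. The same argument over finite extensions of $K$ shows that $L_K$ is
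semistable, and hence so is $y$. By Lemma \ref{lem:reduction} we may choose $Y$ anew,
with semistable reduction and with a morphism $u:Y\to L$ extending the inclusion. Then
$\bar u$ is strict and its kernel has $\theta=0$. Modification along this kernel keeps
$\bar Y$ semistable, by (i) and \eqref{eq:modif}. After finitely many steps the kernel
is zero and $u$ is an embedding.

Now assume (ii). An extension degenerates to the direct sum, so it is semistable by
openness. Let $u:x\to x'$ be a nonzero morphism of stable complexes. Put $R=\C[[t]]$
and $L=(x\oplus x')\ot R$. The graph of $u/t$ is a subcomplex of $L_K$ isomorphic to
$x_K$, with quotient $x'_K$. By $\Theta$-reductivity it is the generic fibre of a
subcomplex $Y\subset L$.

Let $u_*:\Hom(\cE_{ij},x_i)\to\Hom(\cE_{ij},x'_i)$ be induced by $u$. The space
$\Hom(\cE_{ij},\bar Y_i)$ is the limit of the graph of $u_*/t$, which is
$\ker u_*\oplus\im u_*$. Hence $\bar Y$ is preserved by the two projections, and
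$\bar Y=z\oplus z'$ for subcomplexes $z\subset x$ and $z'\subset x'$. As $u\neq0$, we
have $z\ne x$ and $z'\ne0$. Since $\theta(z)+\theta(z')=0$, stability gives $z=0$ and
$z'=x'$. So all the $u_*$ are bijective, and $u$ is an isomorphism.
\end{proof}

\subsection{Families over curves}

Let $C$ be a smooth connected projective curve of genus $g$. A \emph{family} $\cX$ of
complexes of type $e$ over $C$ is a morphism from $C$ to the quotient stack of $Q_e$.
The spaces $M_{ij}$ give vector bundles on $C$, denoted by the same letters. We put
$$M=\bigoplus M_{ij},\qquad\ell(\cX)=-\sum\theta_{ij}\deg M_{ij}.$$
We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes of a
vector bundle. In characteristic zero they are additive in tensor products, and
pull-back by a finite covering multiplies them by its degree. We also use a theorem of
Faltings \cite{F}: for every semistable bundle $F$ on $C$ there is a bundle $V\ne0$
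with $H^0(F\ot V)=H^1(F\ot V)=0$.

\begin{proposition}\label{prop:curve}
Assume \Fi. Let $\cX$ be a family over $C$ whose general fibre is stable and is a
subcomplex of a member of $Q_d^{ss}$. If $\mu_{\min}(M)=0$, then
$\deg M\le B\,\ell(\cX)$.
\end{proposition}

\begin{proof}
Each Harder--Narasimhan factor $F$ of $M$ has slope $\ge0$. Faltings' theorem gives a
bundle $V_F$ of slope $\le g-1$ with $H^1(F\ot V_F)=0$. Enlarging $V_F$ at some points
preserves this vanishing, so we may assume that its slope is $g-1$. After taking direct
sums, all the $V_F$ have the same rank $\rho$. The stack of bundles of given rank and
degree is irreducible, so a single bundle $V$ serves for all the factors. Then
$$H^1(M\ot V)=0,\qquad h^0(M_{ij}\ot V)=\rho\deg M_{ij},\qquad H^0(F_0\ot V)=0,$$
where $F_0\ne0$ is the Harder--Narasimhan quotient of $M$ of slope $0$.

Cover $C$ by two affine open sets $U_1,U_2$. On each of them the structure group
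reduces to $G_{red}$. The sections of $\cX\ot V$ over $U_1$, $U_2$ and $U_1\cap U_2$
are therefore complexes in our sense, with infinite-dimensional $M_{ij}$. The \v Cech
map
$$\Gamma(U_1,\cX\ot V)\oplus\Gamma(U_2,\cX\ot V)\lra\Gamma(U_1\cap U_2,\cX\ot V)$$
has surjective diagonal part. Its kernel is thus a complex $y$ with
$M_{ij}(y)=H^0(M_{ij}\ot V)$, and
\begin{equation}\label{eq:y}
|y|=\rho\deg M,\qquad\theta(y)=-\rho\,\ell(\cX).
\end{equation}
A point $c\in C$ and a linear form $\xi$ on the fibre $V_c$ give an evaluation morphism
$u_{c,\xi}:y\to\cX_c$. Its diagonal part takes values in the kernel of
$M_c\to(F_0)_c$, so it is never surjective.

We show by induction on $|z|$ that $\theta(z)\le-|z|/B$ for every subcomplex
$z\subset y$. If $z\ne0$, choose a general point $c$ and a form $\xi$ such that
$u_{c,\xi}$ is nonzero on $z$. Let $z'$ be a maximal subcomplex of $z$ that it kills.
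The morphism $z/z'\to\cX_c$ is faithful, nonzero, and not an isomorphism. So
$\theta(z/z')<0$, by stability if it is an embedding and by \Fi{} otherwise. Lemma
\ref{lem:bound} gives
$$\theta(z/z')\le-1\le-|z/z'|/B,$$
and we add the inequality for $z'$. Taking $z=y$ and using \eqref{eq:y} proves the
proposition.
\end{proof}

\begin{lemma}\label{lem:lift}
Assume $\theta(d)=0$, $d\neq0$ and \Fi. After a finite covering of $C$, every morphism
$C\to\bM$ is induced by a family $\cX$ of semistable complexes with
$$0\le\mu_{\min}(M)\le\mu_{\max}(M)\le B\,\ell(\cX).$$
\end{lemma}

\begin{proof}
After a finite covering, the generic point lifts to a semistable complex over $\C(C)$
which has a filtration with stable quotients. Applying Lemma \ref{lem:reduction} at
finitely many points, we extend it to a family of semistable complexes over $C$. The
filtration extends by (P4). The associated graded family $\cX=\bigoplus\cX_r$ has
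semistable fibres by (P1$'$). It induces the same morphism to $\bM$, since a graded
complex lies in the orbit closure of the filtered one.

Let $M^{(r)}$ be the bundle $M$ of $\cX_r$. After another covering, each
$\mu_{\min}(M^{(r)})$ is an integer. We twist each $\cX_r$ by a line bundle to make it
zero, which does not change the fibres. Proposition \ref{prop:curve} gives
$$0\le\mu_{\max}(M^{(r)})\le\deg M^{(r)}\le B\,\ell(\cX_r),$$
and $\ell(\cX)=\sum\ell(\cX_r)$.
\end{proof}

\subsection{Projectivity of the moduli spaces}

\begin{theorem}\label{thm:proj}
Assume $\theta(d)=0$ and \Fi. The line bundle
$\bigotimes(\det M_{ij})^{-\theta_{ij}}$ descends to an ample line bundle $\cL$ on
$\bM$. So the good quotient $Q_d^{ss}/\!/G$ is a projective variety.
\end{theorem}

\begin{proof}
The stabilizer of a semistable complex is connected, being the unit group of an
algebra. Each of its one-parameter subgroups splits the complex into summands with
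$\theta=0$, and so acts trivially on the line bundle. Hence the stabilizer acts
trivially, and $\cL$ exists. Its degree on a family $\cX$ is $\ell(\cX)$, so $\cL$ is
nef by Lemma \ref{lem:lift}. By the Nakai--Moishezon criterion for proper algebraic
spaces \cite[Theorem 3.11]{Ko}, it remains to prove that $\cL^n\cdot Z>0$ for every
integral closed subspace $Z\subset\bM$ of dimension $n>0$.

Choose a nonempty affine open subscheme $Z_0\subset Z$ and algebraically independent
functions $f_1,\dots,f_n\in\cO(Z_0)$. Put $f_0=1$ and $f=(f_0:\dots:f_n)$. Let $T$ be
the reduced closure of $\pi^{-1}(Z_0)$ in $Q_d$, and let $I\subset\cO(T)$ be the ideal
of $T\setminus\pi^{-1}(Z_0)$. For large $q$ we have $f_aI^q\subset\cO(T)$ for all $a$.
Let $W$ be a finite-dimensional $G$-submodule generating $I^q$. Multiplication by the
$f_a$ defines equivariant morphisms
$$b_a:T\lra W^*\qquad(0\le a\le n).$$
On $\pi^{-1}(Z_0)$ they satisfy $b_a=f_ab_0$, and $b_0$ vanishes nowhere there.

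The module $W^*$ has a filtration whose quotients are irreducible representations of
$G_{red}$. Each is a direct summand of some $M^{\ot r}\ot(M^*)^{\ot r'}$. Let
$r_0\ge1$ bound the exponents $r$ that occur.

Let $C\to Z$ be a curve whose image meets $Z_0$, and lift it as in Lemma
\ref{lem:lift}. The $b_a$ give sections of the vector bundle $W_C^*$ associated with
$W^*$. They generate a subsheaf isomorphic to $f^*\cO(1)$, where $f$ is extended to a
morphism $C\to\PP^n$. Therefore
\begin{equation}\label{eq:degree}
\deg_Cf^*\cO(1)\le\mu_{\max}(W_C^*)\le r_0\,\mu_{\max}(M)\le r_0B\deg_C\cL ,
\end{equation}
where the second inequality uses $\mu_{\min}(M)\ge0$.

By Chow's lemma and resolution there is a birational morphism $Z'\to Z$, with $Z'$
smooth and projective and $f$ regular on $Z'$. The classes $D=f^*c_1(\cO(1))$ and
$A=r_0B\,c_1(\cL)$ on $Z'$ are nef, and $D^n>0$. By \eqref{eq:degree}, $A-D$ is
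nonnegative on general complete intersection curves of very ample divisors. Passing to
the limit, its product with any $n-1$ nef classes is nonnegative. Hence
$$A^n-D^n=\sum_{q=0}^{n-1}(A-D)\,A^qD^{n-1-q}\ge0,$$
and $\cL^n\cdot Z>0$.
\end{proof}

\section{Complexes with three terms}\label{sec:three}

We now consider complexes
$$\cE\ot\C^l\lra\cF\lra\cG\ot\C^k,\qquad\cF=\bigoplus_j\cF_j\ot\C^{m_j},$$
with any number of sheaves $\cF_j$. The weights of $\cE,\cF_j,\cG$ are
$\lambda,\mu_j,\nu$. We assume $\lambda\ge0\ge\nu$ and $\theta(d)=0$. Morphisms
$\cF\to\cG\ot\C^k$ are the case $l=0$, $\lambda=0$.

\subsection{Numerical conditions}

Let $\cA,\cB$ be direct sums of sheaves $\cF_j$. A nonzero map $\phi:\cA\to\cB$ is
\emph{reduced} if its diagonal part is zero, it kills no nonzero direct summand of
$\cA$, and it factors through no proper direct summand of $\cB$. We put
$$\alpha(\phi)=\dim\Hom(\cE,\ker\phi),\qquad\gamma(\phi)=\dim\Hom(\coker\phi,\cG).$$

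\begin{theorem}\label{thm:three}
\textup{1.} Suppose that
$$\theta(\cB)-\theta(\cA)>\lambda\min(l,\alpha(\phi))+|\nu|\min(k,\gamma(\phi))$$
for every reduced $\phi$ such that $\cA$ and $\cB$ are both isomorphic to direct
summands of $\cF$. Then $Q_d^{ss}$ is open and has a complete good quotient.

\textup{2.} Suppose that
$$\theta(\cB)-\theta(\cA)>\lambda\,\alpha(\phi)+|\nu|\min(k,\gamma(\phi))$$
for every reduced $\phi$ such that $\cB$ is isomorphic to a direct summand of $\cF$.
Then $Q_d^{ss}$ is open and has a projective good quotient, on which $\cL$ is ample.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:complete} and \ref{thm:proj} it suffices to check the inequalities
of Proposition \ref{prop:num}. Let $v:y\to z$ be minimal and not an isomorphism. We
view $v_0$ and $v_2$ as linear maps.

The map $v_2$ is injective, since its kernel defines a subcomplex of $y$. A direct
summand of $y_1$ killed by $v_1$ is therefore killed by the differential, so it is a
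subcomplex and must be zero. Dually, $v_0$ is surjective and $v_1$ factors through no
proper direct summand of $z_1$. Write $v_1=\id\oplus\phi$ with $\phi:\cA\to\cB$ as in
Lemma \ref{lem:gauss}.

The differential of $y$ maps $\ker v_0$ to $\Hom(\cE,\ker\phi)$. This map is injective
because $v$ is faithful. Dually, $(\coker v_2)^*$ embeds in $\Hom(\coker\phi,\cG)$. If
$\cA=\cB=0$, then $v$ is an isomorphism, which is excluded. So $\phi$ is reduced, and
$$\theta(z)-\theta(y)=\theta(\cB)-\theta(\cA)-\lambda\dim\ker v_0-|\nu|\dim\coker v_2 .$$
Since $z$ has type $\le d$, we have $\dim\coker v_2\le\min(k,\gamma(\phi))$. We also
have $\dim\ker v_0\le\alpha(\phi)$, and $\dim\ker v_0\le l$ if $y$ has type $\le d$. So
the right-hand side is positive in both cases.
\end{proof}

\subsection{Comparison with the method of mutations}\label{sub:compare}

Consider the complexes \eqref{eq:121}. Assume, as in \cite{D}, that the evaluation map
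$\cF_1\ot\Hom(\cF_1,\cF_2)\to\cF_2$ is surjective, and that its kernel $\cH$ is a
quotient of a sum of copies of $\cE$. Put $a=\dim\Hom(\cF_1,\cF_2)$ and
$b=\dim\Hom(\cE,\cH)$. Both are positive.

We recall the constants of \cite[\S4.3.1]{D}. The \emph{support} of a subspace
$J\subset S\ot\C^r$ is the smallest subspace $N\subset\C^r$ with $J\subset S\ot N$. For
a linear map $\tau:P\ot S\to T$, let $c(\tau)$ be the supremum of
$$\frac{\codim\,(\tau\ot\id)(P\ot J)}{\codim J}$$
over all $r\le m_2$ and all proper subspaces $J\subset S\ot\C^r$ with support $\C^r$.
An empty supremum is $0$. The constants $c_1=c_1(m_2)$ and $c_2=c_2(m_2)$ of \cite{D}
are $c(\tau)$ and $c(\tau')$ for the canonical maps
\begin{align*}
\tau&:\Hom(\cF_1,\cG)^*\ot\Hom(\cF_1,\cF_2)\lra\Hom(\cF_2,\cG)^*,\\
\tau'&:\Hom(\cE,\cF_1)^*\ot\Hom(\cE,\cH)\lra\Hom(\cF_1,\cF_2).
\end{align*}
(Only $r=m_2$ is used in \cite{D}, where it is noted that the constants increase with
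$r$.) Put $c=\max(c_2,a/b)$ and $\beta=b-a/c$. Thus $\beta=\max(0,b-a/c_2)$.

\begin{corollary}\label{cor:drezet}
If $\mu_2>a\mu_1+b\lambda$ and $\mu_2\ge\beta\lambda+ac_1|\nu|$, then $Q_d^{ss}$ is
open and has a projective good quotient.
\end{corollary}

\begin{proof}
A reduced map $\phi:\cF_1^q\to\cF_2^r$ corresponds to a subspace
$J\subset\Hom(\cF_1,\cF_2)\ot\C^r$ of dimension $q\ge1$ with support $\C^r$. Let
$s=ar-q$ be its codimension. The number $\gamma(\phi)$ is the codimension occurring in
the definition of $c_1$, and it vanishes if $s=0$. So $\gamma(\phi)\le c_1s$.

The map $\tau'$ is surjective. Indeed, a linear form vanishing on its image defines a
map $\cF_1\ot\Hom(\cF_1,\cF_2)\to\cF_1$ which kills $\cH$. This map factors through
$\cF_2$, so it is zero.

Let $r'\le r$ be the dimension of the support of
$J'=\Hom(\cE,\ker\phi)\subset\Hom(\cE,\cH)\ot\C^r$. The map $\tau'\ot\id$ sends
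$\Hom(\cE,\cF_1)^*\ot J'$ into $J$. Therefore
$$ar'-q\le c\,(br'-\alpha(\phi)).$$
This follows from the definition of $c_2$ if $\alpha(\phi)<br'$, and from the
surjectivity of $\tau'$ otherwise. Hence
$\alpha(\phi)\le\beta r+q/c=(bq+\beta s)/a$, and
$$r\mu_2-q\mu_1-\lambda\alpha(\phi)-|\nu|\gamma(\phi)\ \ge\
\frac qa(\mu_2-a\mu_1-b\lambda)+\frac sa(\mu_2-\beta\lambda-ac_1|\nu|)\ >\ 0 .$$
We conclude by Theorem \ref{thm:three}.
\end{proof}

The proof of \cite[Th\'eor\`eme 4.4]{D} uses $\beta=0$, through the remark following
Proposition 4.3 there. It also uses $\mu_2>ac_1|\nu|$, which is printed as
$\mu_2-a\nu c_1>0$. With the sign corrected, condition 1 of that theorem implies the
hypotheses of Corollary \ref{cor:drezet}. Condition 2 and the $\Ext^1$ hypotheses are
not needed.

\begin{remark}
The sign does have to be corrected. On $\PP^2$, with coordinates $X_0,X_1,X_2$,
consider complexes $\cO(-2)\to\cO(-1)\oplus\cO^2\to\cO(1)$ with $\lambda=\mu_1=1$ and
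$\mu_2\gg0$. The printed conditions hold. For a linear form $h\neq0$, let $x(t,h)$ have
differentials
$${}^{\mathsf T}(tX_0,\ hX_1-tX_2^2,\ -hX_0)\qquad\text{and}\qquad(X_2^2,\ X_0,\ X_1).$$
It is stable, since every nonzero subcomplex contains $\cO(1)$. For $t\ne0$ the element
of $H$ given by $(X_1,-X_0)/t$ carries $x(t,h)$ to $x(t,h+X_0)$. So a separated
quotient identifies $x(0,X_1)$ and $x(0,X_0+X_1)$.

Now $x(0,h)$ lies in the closed invariant set where the first differential has first
entry zero and is divisible by $h$. In a semistable complex, a first differential with
first entry zero has the form $h'\cdot{}^{\mathsf T}(0,w_2,-w_1)$, with $h'\ne0$ and
$w_1,w_2$ independent linear forms. So the closed sets for $h=X_1$ and $h=X_0+X_1$ are
disjoint in $Q_d^{ss}$, and there is no quasi-good quotient.
\end{remark}

\subsection{Example 1: the exact range of polarizations}\label{sub:ex1}

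Let $k\ge2$ and $n+1\ge2k$. On $\PP^n$ we consider the complexes
$$\cO(-2)\lra\cO(-1)^2\oplus\cO\lra\cO(1)^k,$$
with $\lambda,\mu_1,\mu_2>0$ and $\nu=-1$. Thus $\lambda+2\mu_1=k-\mu_2$. The
degenerations used below are similar to one found for morphisms in
\cite[\S5.4.3.7]{D}.

\begin{proposition}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\mu_2>\lfloor k/2\rfloor$;
\item[(b)] \Fd{} holds;
\item[(c)] $Q_d^{ss}$ is open and has a quasi-good quotient.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Let $x$ be semistable, and let $w:\cO\to\cO(1)^k$ be the last
column of its second differential. Let $\rho$ be the dimension of the span of the
entries of $w$. The subcomplex $\cO\to\cO(1)^\rho$ shows that $\rho\ge\mu_2$. Hence
$\rho\ge\lfloor k/2\rfloor+1>k-\mu_2$.

Let $u:y\to x$ be faithful and not an embedding, with $y$ of type $\le d$. As in the
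proof of Theorem \ref{thm:three}, $u_2$ is injective and $u_1$ kills no direct summand.
If $u_1$ were split injective, $u_0$ would be injective and $u$ would be an embedding.
So $u_1=\id\oplus\phi$, where $\phi$ maps a summand $\cO(-1)$ to $\cO$ by a linear form
$h\ne0$. The sheaf $\cO$ occurs only once in $x_1$, so it does not occur in the
identity part of $u_1$. It does not occur in the source of $\phi$ either, since it
would be killed. Finally $hw$ takes values in $u(y_2)$. Hence
$\theta(y)\le\lambda+2\mu_1-\rho<0$.

(b)$\Rightarrow$(c) follows from Theorem \ref{thm:complete}.

(c)$\Rightarrow$(a). Let $1\le\rho\le k$. Choose columns $P,S,T$ of linear forms, of
lengths $\rho,\rho,k-\rho$, whose $k+\rho$ entries are independent. Let $\xi,\eta$ be
two of the entries of $S$ and $T$. Let $x_\rho(s,t)$ be the complex with differentials
$$\begin{pmatrix}\eta\\-\xi\\0\end{pmatrix}\qquad\text{and}\qquad
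\begin{pmatrix}s\xi S&s\eta S&P\\ \xi T&\eta T&tT\end{pmatrix}.$$
For $t=0$, any summand $\cO(-1)$ of the middle term is mapped by a column
$(s\zeta S+hP,\ \zeta T)$, where $h$ is linear and $0\ne\zeta\in\langle\xi,\eta\rangle$.
If $s=1$, the entries of this column are independent, as one sees modulo the entries of
$P$. A subcomplex of $x_\rho(1,0)$ involving $\cO(-1)$ or $\cO(-2)$ therefore contains
$\cO(1)^k$. It follows that
\begin{equation}\label{eq:xrho}
x_\rho(1,0)\text{ is semistable (resp.\ stable)}\iff
\mu_2\le\rho\ \text{ (resp.\ }\mu_2<\rho).
\end{equation}

Now take $\rho=\lfloor k/2\rfloor$ and suppose $\mu_2\le\rho$. For $t\ne0$, subtract
$\xi/t$ and $\eta/t$ times the last column from the first two. This exhibits a
subcomplex $\cO(-2)\to\cO(-1)^2\to\cO(1)^\rho$ of $x_\rho(s,t)$, with
$\theta=k-\mu_2-\rho$. Unless $\mu_2=\rho=k/2$, this number is positive. Then
$x_\rho(1,t)$ is semistable only for $t=0$, and $Q_d^{ss}$ is not open.

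There remains the case $\mu_2=\rho=k/2$. Put $x(t)=x_\rho(0,t)$. A subcomplex of $x(0)$
involving exactly one of $\cO(-1)$, $\cO$ contains at least $\rho$ copies of $\cO(1)$.
One involving both contains all $k$ copies. So $x(0)$ is semistable. Define $x'(t)$ by
exchanging $P$ and $T$, keeping $\xi$ and $\eta$. Then $x'(0)$ is semistable too. The
column operation above, followed by an exchange of rows and by rescalings, gives
$x(t)\simeq x'(t)$ for $t\ne0$. Under (c) the quotient therefore identifies $x(0)$ and
$x'(0)$. But these complexes lie in the closed invariant sets where the entries of $w$
belong to $\langle P\rangle$ and to $\langle T\rangle$ respectively. These sets are
disjoint in $Q_d^{ss}$, a contradiction.
\end{proof}

By \eqref{eq:xrho}, the intervals $\rho-1<\mu_2<\rho$ with $k/2<\rho\le k$ give
different semistable sets, all containing stable complexes. The theorem of \cite{D}
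requires
$$\mu_2>(n+1)\mu_1+\binom{n+1}2\lambda\ge k(k-\mu_2),$$
which forces $\mu_2>k-1$.

The implication (a)$\Rightarrow$(b) holds with the same proof for all $n$ and for
complexes
$$\cdots\lra\cO(-3)^{l'}\lra\cO(-2)^l\lra\cO(-1)^m\oplus\cO\lra\cO(1)^k$$
of any length, when $\cO(1)$ has weight $-1$ and the other weights are positive.

\subsection{Example 2: the bound for ampleness}

On $\PP^1$, consider the morphisms $(q,w):\cO(-a)\oplus\cO(-1)\to\cO$, with $a\ge2$ and
$\mu_1,\mu_2>0$. Such a morphism is semistable if and only if $w\ne0$ and $w$ does not
divide $q$. The quotient is the projective line of the forms $w$. It carries a family
in which the summands $\cO(-a),\cO(-1),\cO$ correspond to the line bundles
$$\coker\bigl(S^{a-1}\C^2\ot\cO(-1)\to S^a\C^2\ot\cO\bigr)=\cO(a),\qquad\cO(-1),\qquad\cO.$$
So $\cL$ is ample if and only if $\mu_2>a\mu_1$. This is exactly the condition of
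Theorem \ref{thm:three}.2, since the reduced maps are $\cO(-a)^r\to\cO(-1)$ with
$1\le r\le a$, and they have $\gamma=0$.

\subsection{Example 3: a quotient which is not a scheme}\label{sub:ex3}

This example is built on an action of Nagata's type. Such actions are related to
blow-ups of projective space, as shown by Mukai \cite{Mu}.

\subsubsection{The sheaves}
Let $\Gamma\subset\PP(\C^4)$ be the twisted cubic parametrized by
$v(t)=(1,t,t^2,t^3)$. Choose distinct nonzero numbers $t_3,\dots,t_8$, put
$t_1=t_2=0$, and let
$$\sigma(t)=\frac{v(t)}{t\,(t-t_3)\cdots(t-t_8)}.$$
For $i\ge3$ let $p_i\in\C^4$ be the residue of $\sigma$ at $t_i$. Write the residue at
$0$ as $p_1+p_2$, with $p_1$ general. Any four of the $p_i$ are then independent. The
line $\overline{p_ip_j}$ is not tangent to $\Gamma$. It meets $\Gamma$ only at those of
$[p_i],[p_j]$ with index $\ge3$, except that $\overline{p_1p_2}$ meets it at $[v(0)]$.

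Let $U=\{h\in\C^8:\sum h_ip_i=0\}$. It has dimension $4$, and its nonzero vectors have
at least $5$ nonzero coordinates. Identify $U$ with $H^0(\PP^3,\cO(1))$. The
coordinates $h\mapsto h_i$ define eight distinct points $q_i\in\PP^3$. On
$X=\PP^3\times\PP^1$, let $D$ be the reduced union of $\PP^3\times\{0\}$ and the lines
$\{q_i\}\times\PP^1$. Put
$$\cF_1=\cO(-1,0),\qquad\cF_2=\cO,\qquad\cG=\cO_D(-2,1).$$
The sheaf $\cG$ is simple because $D$ is reduced and connected. All sections of $\cG$
and of $\cG(1,0)$ vanish on $\PP^3\times\{0\}$. So $\Hom(\cF_1,\cG)$ and
$\Hom(\cF_2,\cG)$ are both $\C^8$, and composition with $h\in U=\Hom(\cF_1,\cF_2)$ is
given by $\diag(h)$.

A morphism $\cF_1\oplus\cF_2\to\cG^8$ is thus a pair $(A_1,A_2)$ of $8\times8$
matrices. We take $(\mu_1,\mu_2,\nu)=(5/2,11/2,-1)$. Semistability and stability both
mean
$$\rk(A_1,A_2)=8,\qquad\rk A_2\ge6,\qquad
\rk(A_1+A_2\diag(h))\ge3\ \text{ for all }h\in U.$$
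As in \S\ref{sub:ex1}, a faithful morphism $y\to x$ which is not an embedding, with $y$
of type $\le d$, has source $\cF_1\to\cG^r$, where $r\ge\rk(A_2\diag(h))$ for some
$h\ne0$. If $x$ is stable, then $r\ge6+5-8=3$ and $\theta(y)<0$. So \Fd{} holds, and
there is a complete geometric quotient $\bM$.

\subsubsection{Two curves with opposite classes}
Consider a pair $(\diag(\eta),\diag(\xi))$. Suppose that $I=\{i:\xi_i=0\}$ has at most
two elements and that $\eta_i\ne0$ for $i\in I$. Put
$$\omega=\sum_{i\notin I}(\eta_i/\xi_i)\,p_i\ \in\ \C^4/\langle p_i:i\in I\rangle .$$
The orbit of the pair depends only on $I$ and $\C\omega$. The pair is stable if and
only if $\omega$ is not a combination of $2-|I|$ of the vectors $p_j$.

We define two families of stable morphisms over $\PP^1$. The bundles attached to
$\cF_1,\cF_2,\cG$ are denoted by $M_1,M_2,N$.

In the first family $I=\{1,2\}$, and $\C\omega$ runs through
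$\PP(\C^4/\langle p_1,p_2\rangle)$. We take $\xi=(0,0,1,\dots,1)$ and
$\eta=(1,1,\eta_3,\dots,\eta_8)$, where the $\eta_i$ are suitable linear forms. Here
$$M_1=\cO(-1),\qquad M_2=\cO,\qquad N=\cO(-1)^2\oplus\cO^6,$$
of degrees $(-1,0,-2)$.

In the second family
$$M_1=\cO(4[\infty]),\qquad M_2=\cO,\qquad N=\bigoplus_{i=1}^8\cO([t_i]),$$
of degrees $(4,0,8)$. We take for $\xi_i$ the canonical section $1$ of $\cO([t_i])$.
Locally on $\PP^1$ we take for the $\eta_i$ sections of $\cO([t_i]-4[\infty])$ with
$\sum\eta_ip_i=\sigma$. Two choices differ by the action of $H$, so they glue to a
family. At a point $t_i$, the function $\eta_i$ has a pole, and $\omega$ is a nonzero
multiple of the class of $v'(t_i)$. Elsewhere $I$ is empty and $[\omega]$ is the
corresponding point of $\Gamma$. By the position of the lines $\overline{p_ip_j}$, all
the fibres are stable. The fibre $x$ at $t=0$ also belongs to the first family.

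\begin{proposition}
The point $\pi(x)$ has no affine open neighbourhood in $\bM$. Moreover $Q_d^{ss}$ has
no quasi-good quotient which is a variety.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is such a neighbourhood. Then $\pi^{-1}(\Omega)$ is an invariant
affine open subset of the vector space $Q_d$. It is therefore the nonvanishing locus of
a semi-invariant polynomial $F$. On each of the two families, $F$ gives a nonzero
section of a line bundle $M_1^{e_1}\ot M_2^{e_2}\ot(\det N)^{e_3}$, with the same
exponents. The two degrees are nonnegative, and the second is $-4$ times the first. So
both vanish, and $F$ has no zero on the first family.

This family thus maps $\PP^1$ into $\Omega$, hence to a point. But $M_1\ot M_2^{-1}$
descends to $\bM$, since the stabilizers consist of scalars, and it has degree $-1$ on
this family. This is a contradiction.

If a variety $\bM'$ were a quasi-good quotient, there would be an induced morphism
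$\bM\to\bM'$. It would be injective on closed points, since all orbits in $Q_d^{ss}$
are closed. Being proper, it would be finite, and $\bM$ would be a scheme.
\end{proof}

\end{document}
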